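\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\prw}{\mathrm P}
\newcommand{\B}{\mathrm B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\ua}{\underline\alpha}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal decoupling inequalities\\ for the random walk loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alves and Sapozhnikov proved that monotone events for the random walk loop soup on $\Z^d$, $d\ge3$, in two boxes of size $L$ at distance $sL$ decouple, after a sprinkling by $\delta$, up to an error $C\exp(-c\sqrt\delta\,s^{d-2})$. They asked whether this error is optimal.

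We determine the optimal errors, jointly in $\delta$ and $s$ and up to constants in the exponent. They are different for increasing and decreasing events: for fixed $\delta$ they are $\exp(-cs^{d-2}\log s)$ and $\exp(-cs^{2(d-2)}\log s)$, respectively. The upper bounds hold for functions of the local times, and so for functions of the range. They are attained by functions of the local times in all dimensions and at all intensities, and by functions of the range when $d\geq5$ and the intensity is small.

We also show that decreasing events in any number of boxes decouple with no error term at all, once a small sprinkling is allowed in every box.
\end{abstract}

\section{Introduction}

Fix $d\ge3$. Give each closed nearest neighbor path $(x_1,\dots,x_n)$ in $\Z^d$ the weight $\frac1n(2d)^{-n}$, identify paths that differ by a cyclic shift, and let $\mu$ be the resulting measure on \emph{loops}. The \emph{random walk loop soup} $\cL^\alpha$ is the Poisson point process with intensity $\alpha\mu$; we write $\PP^\alpha$ and $\E^\alpha$ for its law and expectation. The local time $\cN^\alpha(x)$ is the total number of visits of its loops to $x$. The \emph{range} is the set where $\cN^\alpha>0$, and the \emph{vacant set} is its complement. Functions $f:\{0,1,\dots\}^{\Z^d}\to[0,1]$ are always evaluated at $\cN^\alpha$. Such a function is \emph{supported in} $K$ if it depends only on the coordinates in $K$.

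\medskip

Loop soups were introduced in \cite{LW,LT}, and \cite{LeJ} develops their general theory. Their percolation properties are studied in \cite{LL,CS,Ch,AS} and, more recently, in \cite{BDKM,Gao}. The correlations decay only polynomially. In such models independence is usually replaced by a \emph{decoupling inequality}, in which a small change of the intensity (\emph{sprinkling}) buys a much smaller error; see \cite{Sz,PT} for random interlacements and \cite{PR,Mu} for Gaussian fields.

For the loop soup, the best inequality of this kind that we know of is due to Alves and Sapozhnikov \cite[Theorem~1.1]{AS}. It concerns functions of the range in two boxes of radius $L$ at distance $sL$, and a sprinkling by $\delta$. Its error term, for both increasing and decreasing functions, is
\begin{equation}\label{eq:AS}
C\exp\bigl(\alpha-c\sqrt\delta\,s^{d-2}\bigr).
\end{equation}
They ask whether \eqref{eq:AS} is optimal, expect that it is not, and explain why their method should not give more \cite[Remarks~1.2 and~4.2]{AS}.

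\medskip

The goal of this paper is to find the optimal error terms. Put $\ua=\min\{\alpha,1\}$ and
\begin{gather*}
q=s^{-2(d-2)},\qquad \Lambda=\log\Bigl(2+\frac{\delta}{q(1+\alpha)^2}\Bigr),\\
R_+=s^{d-2}\max\Bigl\{\sqrt\delta,\ \sqrt{\ua\,\delta\Lambda},\ \sqrt{\ua}\,\delta\Lambda\Bigr\},\qquad
R_-=s^{2(d-2)}\,\delta\Lambda .
\end{gather*}
We denote by $\|\cdot\|$ the $\ell_\infty$-norm and by $\B(x,L)$ its closed balls in $\Z^d$.

\begin{theorem}[Decoupling inequalities]\label{thm:upper}
There are constants $C,c>0$, depending only on $d$, with the following property. Let $\alpha>0$, $\delta\in(0,1)$, let $L,s\ge1$ be integers, $\|x_1-x_2\|=sL$, and let $f_i$ be supported in $\B(x_i,L)$.
\begin{enumerate}
\item If $f_2$ is increasing, then
\begin{equation}\label{eq:inc}
\E^\alpha[f_1f_2]\le \E^\alpha[f_1]\,\E^{\alpha+\delta}[f_2]+Cq\exp(\alpha-cR_+).
\end{equation}
\item If $f_2$ is decreasing, then
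\begin{equation}\label{eq:dec}
\E^\alpha[f_1f_2]\le \E^\alpha[f_1]\,\E^{(\alpha-\delta)_+}[f_2]+Cq\exp(\alpha-cR_-).
\end{equation}
\end{enumerate}
\end{theorem}

Both bounds imply \eqref{eq:AS} for all values of the parameters. For fixed $\alpha$ and $\delta$, the exponent $s^{d-2}$ in \eqref{eq:AS} becomes $s^{d-2}\log s$ in the increasing case and $s^{2(d-2)}\log s$ in the decreasing case.

The second result shows that, if all the functions are decreasing and all are sprinkled, then no error term is needed. This covers, for example, connection events in the vacant set.

\begin{theorem}[Decoupling without error]\label{thm:exact}
There is $C=C(d)$ with the following property. Let $\alpha>0$, $L\ge1$ and $s\ge C$, let $x_1,\dots,x_N$ be at mutual distances at least $sL$, and let $f_i$ be decreasing and supported in $\B(x_i,L)$. Then
\[
\E^\alpha\Bigl[\prod_{i=1}^Nf_i\Bigr]\le\prod_{i=1}^N\E^{(1-\eta_i)\alpha}[f_i],\qquad
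\eta_i=C\min\Bigl\{s^{2-d},\ \sum_{k\ne i}\Bigl(\frac{L}{\|x_i-x_k\|}\Bigr)^{2(d-2)}\Bigr\}.
\]
\end{theorem}

For two boxes at distance $sL$ the relative sprinkling is $Cq$, and this order cannot be improved (Remark~\ref{rem:eta}). The third result shows that Theorem~\ref{thm:upper} is optimal, and that Theorem~\ref{thm:exact} has no analogue for increasing events.

\begin{theorem}[Optimality]\label{thm:lower}
For every $\alpha>0$ there are $C,c,s_0>0$, depending on $d$ and $\alpha$, such that the following holds for $L=1$, all $\delta\in(0,1)$, all integers $s\ge s_0$ and $\|x_1-x_2\|=sL$.
\begin{enumerate}
\item There are increasing events $E_i$, supported in $\B(x_i,L)$, with
\begin{equation}\label{eq:lowinc}
\PP^\alpha[E_1\cap E_2]\ge\PP^{\alpha+\delta}[E_1]\,\PP^{\alpha+\delta}[E_2]+cq\exp(-CR_+).
\end{equation}
\item If $\delta\le\alpha/2$, there are decreasing events $E_i$, supported in $\B(x_i,L)$, with
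\begin{equation}\label{eq:lowdec}
\PP^\alpha[E_1\cap E_2]\ge\PP^{\alpha}[E_1]\,\PP^{\alpha-\delta}[E_2]+cq\exp(-CR_-).
\end{equation}
\end{enumerate}
Moreover, for $d\ge5$ there is $\alpha_0(d)>0$ such that, if $\alpha+\delta\le\alpha_0$, both statements hold for all $L\ge L_0(d,\alpha,\delta,s)$ with events that depend only on the range.
\end{theorem}

\begin{remark}
Condition {\bf P3} of \cite{DRS} requires a decoupling inequality with relative sprinkling $s^{-\chi}$ whose error tends to zero as $L\to\infty$ with $s$ fixed. Chang \cite{Ch} showed that it fails for events that count loop excursions. An argument that it also fails for the range, when $d\ge5$ and $\alpha$ is small, is outlined in \cite[Remark~6.2]{AS}. Theorem~\ref{thm:lower} gives a full proof of this. By Theorem~\ref{thm:exact}, the half of {\bf P3} that concerns decreasing events is nevertheless true, with zero error, for all $d\geq3$ and $\alpha>0$.
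\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm:upper} can be improved for the smaller class of functions of the range when $d\in\{3,4\}$ or when $\alpha$ is large. We also do not settle the conjecture of \cite{AS} that local uniqueness holds in the whole supercritical phase of the vacant set.
\end{remark}

\emph{Overview of the paper.} Section~\ref{sec:prelim} contains random walk estimates. In Section~\ref{sec:decomp} we recall the decomposition of loops in excursions and prove Lemma~\ref{l:gamma}, which reduces Theorem~\ref{thm:upper} to a comparison of Gamma variables. Theorems~\ref{thm:upper}, \ref{thm:exact} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper}, \ref{sec:exact} and~\ref{sec:lower}.

\section{Notation and preliminaries}\label{sec:prelim}

Constants $c,C$ are positive and may change from line to line. They depend only on $d$, except in Section~\ref{sec:counts}. We write $u\asymp v$ if $cv\le u\le Cv$.

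Let $\prw_x$ be the law of the simple random walk $X$ started at $x$, and $g$ its Green function. For $A\subset\Z^d$, let $H_A=\inf\{n\ge0:X_n\in A\}$ and $\widetilde H_A=\inf\{n\ge1:X_n\in A\}$, and let $\partial A$ be the exterior boundary. The event $\{X_{H_A}=y\}$ includes $H_A<\infty$. A \emph{bridge} from $z$ to $y\in A$ is the walk started at $z$, stopped at $H_A$ and conditioned on $X_{H_A}=y$. For finite $A$, let $e_A(x)=\prw_x[\widetilde H_A=\infty]$, $x\in A$, be the equilibrium measure and $\nu_A$ its normalization.

We use the following standard estimate, see \cite[Lemma~2.1]{AS} or \cite[Chapters~1 and~2]{La}. If $A=\B(x,a)$, $a\ge0$, $\|z-x\|>3a$ and $y\in A$, then
\begin{equation}\label{eq:hit}
\prw_z[X_{H_A}=y]\asymp\Bigl(\frac{a+1}{\|z-x\|}\Bigr)^{d-2}\nu_A(y).
\end{equation}
Fix an integer $r=r(d)\ge3$ such that the left side is at most $\frac18\nu_A(y)$ whenever $a\ge1$ and $\|z-x\|>ra$.

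Given $L\ge1$, call a pair of integers $(a,b)$ \emph{admissible} if
\[
\text{either}\quad L=1,\ a=b=0,\qquad\text{or}\quad \tfrac{L}{7r}\le a\le L,\ ra\le b\le4ra .
\]
For such a pair and for $\|x_1-x_2\|=sL$, where $s$ need not be an integer, put
\[
A_i=\B(x_i,a),\qquad U_i=\B(x_i,b),\qquad \nu_i=\nu_{A_i}.
\]
Whenever we use this notation, $s$ is assumed to exceed a large constant, so that $q$ is small. Note that
\[
\sup_{z\notin U_i}\prw_z[H_{A_i}<\infty]\le\kappa:=\max\Bigl\{\frac18,\ \sup_{z\ne0}\frac{g(z,0)}{g(0,0)}\Bigr\}<1 .
\]

\begin{lemma}\label{l:two}
For $\{i,j\}=\{1,2\}$, $z\in\partial U_i$, $y\in A_i$ and $y'\in A_j$,
\begin{align}
\prw_z[H_{A_j}<H_{A_i},\,X_{H_{A_j}}=y']&\asymp\sqrt q\,\nu_j(y'),\label{eq:go}\\
\prw_z[H_{A_j}<H_{A_i},\,X_{H_{A_i}}=y]&\asymp q\,\nu_i(y),\label{eq:back}\\
\prw_z[H_{A_i}<H_{A_j},\,X_{H_{A_i}}=y]&\asymp\prw_z[X_{H_{A_i}}=y]\asymp\nu_i(y).\label{eq:stay}
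\end{align}
\end{lemma}

\begin{proof}
The function $u(w)=\prw_w[X_{H_{A_j}}=y']$ is harmonic in $\B(x_i,sL/2)$, and of order $\sqrt q\,\nu_j(y')$ there by \eqref{eq:hit}. By the difference estimate for harmonic functions \cite[Theorem~1.7.1]{La}, it varies by at most $Cu(z)/s$ on $\B(x_i,b+1)$. The Markov property at $H_{A_i}$ shows that the left side of \eqref{eq:go} lies between $(1-\kappa(1+C/s))u(z)$ and $u(z)$, which proves \eqref{eq:go}. The Markov property at $H_{A_j}$ and \eqref{eq:hit} then give \eqref{eq:back}. Subtracting \eqref{eq:back} from \eqref{eq:hit} gives \eqref{eq:stay}.
\end{proof}

\section{Two decompositions of the loop soup}\label{sec:decomp}

\subsection{Excursions}

Let $A\subseteq U$ be finite sets. A loop that visits both $A$ and $U^c$ alternates between \emph{inner excursions}, which run from $A$ until the next exit from $U$, and \emph{outer excursions}, which run from there until the next entrance in $A$. The \emph{count} of a loop for $(A,U)$ is its number of inner excursions; it is zero if the loop misses $A$ or $U^c$. The \emph{total count} is the sum of the counts over the soup.

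Let $\sigma_n$ be the time at which a walk started in $A$ completes its $n$th outer excursion. By \cite[Claim~1]{CS}, see also \cite[Lemma~3.3 and Proposition~3.4]{AS}, the restriction of $\mu$ to the loops of count $n\ge1$ is the image of
\[
\frac1n\sum_{x\in A}\prw_x\bigl[(X_0,\dots,X_{\sigma_n-1})\in\cdot\,,\ X_{\sigma_n}=x\bigr].
\]
Thus, given the inner excursions and their order, the outer ones are independent bridges. The local times in $A$ are determined by the inner excursions. Also,
\begin{equation}\label{eq:trace}
\mu[\text{count}=n]=\tfrac1n\tr T^n,\qquad T(x,y)=\prw_x[X_{\sigma_1}=y],\quad x,y\in A.
\end{equation}
For $A=\B(x,a)$ and $U=\B(x,b)$ with $b\ge3a$ and $b\geq1$, estimate \eqref{eq:hit} gives $T(\cdot,y)\le\theta\nu_A(y)$, and hence
\begin{equation}\label{eq:theta}
\mu[\text{count}=n]\le\theta^n/n,\qquad \theta=C\bigl((a+1)/b\bigr)^{d-2}.
\end{equation}
If $a\ge1$ and $b\ge ra$, we may take $\theta=\frac18$.

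In the setting of Lemma~\ref{l:two}, let $T$ be the matrix \eqref{eq:trace} for $(A_2,U_2)$. Let $T_0$ be defined in the same way with the extra requirement that the walk avoids $A_1$, and let $\lambda$ be the spectral radius of $T_0$. Inequalities between matrices are entrywise.

\begin{lemma}\label{l:T}
We have $c\le\lambda\le\kappa$, and $\lambda\le\frac18$ if $a\ge1$. Uniformly in $n\ge1$,
\begin{equation}\label{eq:T}
T_0^n(x,y)\asymp\lambda^n\nu_2(y),\qquad (1+cq)T_0\le T\le(1+Cq)T_0 .
\end{equation}
If $\xi$ is the number of inner excursions for $(A_2,U_2)$ made by a bridge from $z\in\partial U_1$ to $y\in A_1$, then
\begin{equation}\label{eq:xi}
\PP[\xi=n]\asymp q\lambda^n,\qquad n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:stay} and \eqref{eq:back}, $T_0(x,y)\asymp\nu_2(y)$ and $(T-T_0)(x,y)\asymp q\nu_2(y)$. This gives the second part of \eqref{eq:T}, and the bounds on $\lambda$ follow from those on the row sums of $T_0$. A nonnegative eigenvector $\phi$ for $\lambda$ satisfies $\lambda\phi(x)\asymp\sum_y\nu_2(y)\phi(y)$, so it is comparable to a constant. Hence the row sums of $T_0^n$ are of order $\lambda^n$, and the first part of \eqref{eq:T} follows from $T_0^n=T_0^{n-1}T_0$.

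On $\{\xi=n\}$ the bridge travels to $A_2$, makes $n-1$ steps of $T_0$, leaves $U_2$, and enters $A_1$ at $y$ before returning to $A_2$. By \eqref{eq:go} and \eqref{eq:stay}, this has probability of order $\sqrt q\,\lambda^{n-1}\sqrt q\,\nu_1(y)/\nu_1(y)$.
\end{proof}

\subsection{A Gamma representation}

Let $K$ be a finite set and $Q$ a nonnegative matrix on $K$ with spectral radius less than one. Let $\cN_Q^\alpha$ be the field of local times of the Poisson process of sequences $(y_1,\dots,y_n)$ in $K$, $n\ge1$, with intensity $\frac\alpha nQ(y_1,y_2)\cdots Q(y_n,y_1)$. This field is stochastically increasing in $\alpha$ and in $Q$. For $\zeta\in[0,1]^K$, let $D$ be the diagonal matrix with entries $\zeta_x$. The exponential formula gives, as in \cite{LeJ},
\begin{equation}\label{eq:det}
\E\Bigl[\prod_{x\in K}\zeta_x^{\cN_Q^\alpha(x)}\Bigr]=\Bigl(\frac{\det(I-Q)}{\det(I-DQ)}\Bigr)^\alpha .
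\end{equation}
If $K,F\subset\Z^d$ are disjoint, then the local times in $K$ of the loops of $\cL^\alpha$ that avoid $F$ have the law of $\cN_Q^\alpha$ with
\begin{equation}\label{eq:Q}
Q(x,y)=\prw_x[\widetilde H_K<H_F,\ X_{\widetilde H_K}=y].
\end{equation}
To see this, root each loop at a uniformly chosen visit to $K$.

Fix a nonnegative row vector $\nu$ and a nonnegative column vector $h$. Define a measure on sequences by
\[
\pi_Q(y_1,\dots,y_n)=\nu(y_1)Q(y_1,y_2)\cdots Q(y_{n-1},y_n)h(y_n),\qquad n\geq1,
\]
and let $\cI_Q^u$ be the field of local times of a Poisson process with intensity $u\pi_Q$. We write $\Gamma_\alpha$ for a Gamma variable with density $u^{\alpha-1}e^{-u}/\Gamma(\alpha)$. In sums of fields the terms are independent, and a random parameter is sampled first, independently of everything else.

The next lemma combines two classical ideas. One is to split a rank one part off a Markov kernel, which creates an artificial atom \cite{AN,Nu}. The other is that the loops through a point form a Poisson process of excursions with a Gamma distributed intensity \cite{LeJ}. What matters here is that adding open paths to the soup changes only the shape parameter of the Gamma variable.

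\begin{lemma}\label{l:gamma}
Let $Q_0\geq0$ have spectral radius less than one, let $m$ be the total mass of $\pi_{Q_0}$, and let $\varepsilon>0$ satisfy $\varepsilon m<1$. Put $Q_\varepsilon=Q_0+\varepsilon h\nu$ and $\beta_\varepsilon=\varepsilon/(1-\varepsilon m)$. Then $Q_\varepsilon$ has spectral radius less than one, and for all $\alpha>0$ and $u\ge0$,
\[
\cN^\alpha_{Q_\varepsilon}+\cI^u_{Q_\varepsilon}\ \stackrel d=\ \cN^\alpha_{Q_0}+\cI_{Q_0}^{\beta_\varepsilon\Gamma_{\alpha+M}},
\]
where $M$ is a Poisson variable with mean $v=u/(\varepsilon(1-\varepsilon m))$.
\end{lemma}

\begin{proof}
Let $\varphi=\nu(I-DQ_0)^{-1}Dh\in[0,m]$ be the generating function of the local times under $\pi_{Q_0}$, and put $w=m-\varphi$. The generating function of $\cI^t_{Q_0}$ is $e^{-tw}$. Since $h\nu$ has rank at most one,
\[
\det(I-DQ_\varepsilon)=\det(I-DQ_0)(1-\varepsilon\varphi),\qquad 1-\varepsilon\varphi=(1-\varepsilon m)(1+\beta_\varepsilon w).
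\]
This does not vanish for $D=tI$, $t\in[0,1]$, so the Perron eigenvalue of $Q_\varepsilon$ is less than one. By \eqref{eq:det}, the generating function of $\cN^\alpha_{Q_\varepsilon}$ is that of $\cN^\alpha_{Q_0}$ times $(1+\beta_\varepsilon w)^{-\alpha}$.

Expanding each factor $Q_\varepsilon$ shows that the generating function under $\pi_{Q_\varepsilon}$ is $\varphi/(1-\varepsilon\varphi)$. So that of $\cI^u_{Q_\varepsilon}$ is
\[
\exp\Bigl(\frac{u\varphi}{1-\varepsilon\varphi}-\frac{um}{1-\varepsilon m}\Bigr)=\exp\Bigl(\frac{v}{1+\beta_\varepsilon w}-v\Bigr)=\E\bigl[(1+\beta_\varepsilon w)^{-M}\bigr].
\]
It remains to note that $\E[(1+\beta_\varepsilon w)^{-\alpha-M}]=\E[\exp(-\beta_\varepsilon\Gamma_{\alpha+M}w)]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Here is the plan. As in \cite{AS}, we condition on the inner excursions around the first box and dominate the remaining bridges by a Poisson process. In \cite{AS} each bridge is then given its own share of the sprinkling. We instead treat all the bridges and the long loops of the soup together. By Lemma~\ref{l:gamma}, the bridges replace $\Gamma_\alpha$ by $\Gamma_{\alpha+M}$, while the sprinkling replaces it by $\Gamma_{\alpha+\delta}$. The sprinkling multiplies the density at $u$ by about $u^\delta$, and this is the source of the logarithm. For decreasing $f_2$ the bridges can be discarded, and we only have to make up for the loops that visit the first box.

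\medskip

The comparison of Gamma variables rests on the following lemma.

\begin{lemma}\label{l:1d}
Let $V,W$ have positive continuous densities $p_V,p_W$ on $(0,\infty)$, and let $\psi:[0,\infty)\to[0,1]$ be increasing. Put $J(u)=\PP[V>u]-\PP[W>u]$. Then
\[
\E[\psi(V)]-\E[\psi(W)]\le\sup_{u\ge0}J(u).
\]
If $\log(p_V(u)/p_W(u))$ is a convex function of $\log u$ and $p_V(t)\le p_W(t)$ for some $t>0$, then the supremum equals $\sup_{u\ge t}J(u)$.
\end{lemma}

\begin{proof}
The first claim holds because $\psi$ is a mixture of indicators of half-lines. For the second, the set $\{p_V\le p_W\}$ is an interval that contains $t$, and $J'=p_W-p_V$. So on $[0,t]$ the function $J$ first decreases and then increases. The claim follows, as $J(0)=0=\lim_{u\to\infty}J(u)$.
\end{proof}

If $s$ is bounded, then $q\geq c$ and $R_\pm\le C$, and the theorem is trivial. So let $s$ be large, and take $a=L$, $b=rL$, $K=A_2$, $h=e_K$ and $\nu=\nu_2$. Let $Q$ and $\overline Q$ be the matrices \eqref{eq:Q} with $F=A_1$ and $F=\emptyset$. By the choice of $r$,
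\begin{equation}\label{eq:esc}
h(x)\le\prw_x[H_{U_2^c}<\widetilde H_K]\le\tfrac87h(x),\qquad x\in K.
\end{equation}
Together with \eqref{eq:stay} and \eqref{eq:back}, this gives $\varepsilon=\varepsilon(d)\in(0,\frac14]$ such that
\[
Q\ge\varepsilon h\nu,\qquad \overline Q\le Q+Cq\,h\nu .
\]
Put $Q_0=Q-\varepsilon h\nu$, so that $Q=Q_\varepsilon$, and let $\beta=\beta_\varepsilon$. The measure $\pi_{\overline Q}$ is the law of the successive positions in $K$ of a walk started from $\nu$. Hence $\pi_Q$ and $\pi_{Q_0}$ have mass at most one, and Lemma~\ref{l:gamma} applies. We will also use that $\Gamma(x+\delta)\le x^\delta\Gamma(x)$ for $x>0$, by log-convexity.

\subsection{Increasing functions}

Let $\cZ$ be the total count for $(A_1,U_1)$. By \eqref{eq:theta},
\begin{equation}\label{eq:Z}
\E^\alpha[e^{\cZ}]\le\exp\Bigl(\alpha\sum_{n\ge1}\frac{(e/8)^n}n\Bigr)\le2^\alpha .
\end{equation}
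Let $\mathcal F$ be generated by the loops that visit $A_1$ and stay in $U_1$, and by the ordered inner excursions for $(A_1,U_1)$. Then $f_1$ is $\mathcal F$-measurable. Given $\mathcal F$, the local times in $K$ are the sum of an independent copy of $\cN_Q^\alpha$ and of the local times of $\cZ$ independent bridges.

The probability that the successive positions in $K$ of a bridge from $z\in\partial U_1$ to $y\in A_1$ are exactly $y_1,\dots,y_n$ equals
\[
\frac{\prw_z[H_K<H_{A_1},X_{H_K}=y_1]\ \prod_{i<n}Q(y_i,y_{i+1})\ \prw_{y_n}[H_{A_1}<\widetilde H_K,X_{H_{A_1}}=y]}{\prw_z[X_{H_{A_1}}=y]} .
\]
By \eqref{eq:go}, \eqref{eq:stay} and \eqref{eq:esc}, this is at most $Cq\,\pi_Q(y_1,\dots,y_n)$. In particular, the bridge visits $K$ with probability $p\le Cq\le\frac12$. Since $1-e^{-2p}\ge p$, its sequence of positions is dominated by a Poisson process with intensity $2Cq\,\pi_Q$. Thus, given $\mathcal F$, the local times in $K$ are dominated by $\cN_Q^\alpha+\cI_Q^{2Cq\cZ}$.

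The function $\psi(u)=\E[f_2(\cN_{Q_0}^\alpha+\cI_{Q_0}^{\beta u})]$ is increasing. By Lemma~\ref{l:gamma} there is $C_1\ge1$ such that $\E^\alpha[f_2\,|\,\mathcal F]$ is at most $\E[\psi(\Gamma_{\alpha+M_v})]$ evaluated at $v=C_1q\cZ$, where $M_v$ is Poisson with mean $v$. The same lemma with $u=0$ gives
\[
\E^{\alpha+\delta}[f_2]\ge\E[f_2(\cN_Q^{\alpha+\delta})]\ge\E[\psi(\Gamma_{\alpha+\delta})].
\]
Therefore
\begin{equation}\label{eq:red}
\E^\alpha[f_1f_2]-\E^\alpha[f_1]\,\E^{\alpha+\delta}[f_2]\le\E^\alpha[\Delta(C_1q\cZ)],
\end{equation}
where $\Delta(v)=\bigl(\E[\psi(\Gamma_{\alpha+M_v})]-\E[\psi(\Gamma_{\alpha+\delta})]\bigr)_+$. Note that $\Delta(v)\le\PP[M_v\ge1]\le v$.

Put $c_*=1/(8\sqrt{C_1})$, $t=c_*R_+$ and $\tau=t/(1+\alpha)$. If $\tau<2/c_*$, then $R_+\le C(1+\alpha)$, and \eqref{eq:inc} follows for small $c$ because \eqref{eq:red} is at most $C_1q\,2^\alpha$. So assume $\tau\ge2/c_*$. Since $R_+^2\ge\delta/q$, we have $\delta/(q(1+\alpha)^2)\le\tau^2/c_*^2\le\tau^4/4$, and hence $\Lambda\le4\log\tau$.

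The ratio of the densities of $\Gamma_{\alpha+M_v}$ and $\Gamma_{\alpha+\delta}$ at $u$ is
\begin{equation}\label{eq:ratio}
e^{-v}\,\frac{\Gamma(\alpha+\delta)}{\Gamma(\alpha)}\,u^{-\delta}\,\Phi(vu),\qquad
\Phi(x)=\sum_{k\ge0}\frac{x^k}{k!\,\alpha(\alpha+1)\cdots(\alpha+k-1)} .
\end{equation}
Its logarithm is convex in $\log u$, because $\Phi$ has positive coefficients. For $k\ge1$, the product $\alpha(\alpha+1)\cdots(\alpha+k-1)$ is at least $\alpha$ and at least $\ua^kk!$. So
\[
\Phi(x)\le\min\Bigl\{1+\frac{e^x-1}{\alpha},\ e^{x/\ua},\ e^{2\sqrt{x/\ua}}\Bigr\}.
\]
The number $x=C_1qt^2$ equals one of $\delta/64$, $\ua\delta\Lambda/64$ and $\ua\delta^2\Lambda^2/64$. Using the corresponding term of the minimum, we obtain
\[
\Phi(C_1qt^2)\le(1+\delta/\alpha)\,e^{\delta\Lambda/4}\le(1+\delta/\alpha)\,\tau^\delta .
\]
On the other hand,
\[
\frac{\Gamma(\alpha+\delta)}{\Gamma(\alpha)}=\frac{\alpha}{\alpha+\delta}\,\frac{\Gamma(1+\alpha+\delta)}{\Gamma(1+\alpha)}\le\frac{(1+\alpha)^\delta}{1+\delta/\alpha}.
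\]
Hence \eqref{eq:ratio} is at most one at $u=t$ whenever $v\le C_1qt$. For such $v$, Lemma~\ref{l:1d} and the exponential Markov inequality give
\[
\Delta(v)\le\PP[M_v\ge1,\ \Gamma_{\alpha+M_v}>t]\le e^{-t/2}\,2^\alpha\,\E[2^{M_v};M_v\ge1]\le2^{\alpha+1}v\,e^{v-t/2}.
\]
We may assume $C_1q\le\frac14$. By \eqref{eq:Z}, $\E^\alpha[\cZ;\cZ>t]\le2^\alpha e^{-t/2}$. Splitting according to whether $\cZ\le t$, we find that \eqref{eq:red} is at most
\[
C_1q\bigl(2^{\alpha+1}te^{-t/4}+2^\alpha e^{-t/2}\bigr)\le Cq\,2^\alpha e^{-t/8}.
\]
This proves \eqref{eq:inc}.

\subsection{Decreasing functions}

We may assume $\delta<\alpha$, since otherwise $\E^{(\alpha-\delta)_+}[f_2]$ is the maximum of $f_2$. Removing the loops that visit $A_1$ can only increase $f_2$, and makes it independent of $f_1$. So
\[
\E^\alpha[f_1f_2]\le\E^\alpha[f_1]\,\E[f_2(\cN_Q^\alpha)].
\]
We have $\overline Q\le Q_{\varepsilon+Cq}$ and $\beta_{\varepsilon+Cq}\le(1+\gamma)\beta$, where $\gamma=C_2q\le1$ and $C_2\ge1$. Now let $\psi(u)=1-\E[f_2(\cN_{Q_0}^\alpha+\cI_{Q_0}^{\beta u})]$, which is increasing, and let $V=(1+\gamma)\Gamma_{\alpha-\delta}$. By Lemma~\ref{l:gamma},
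\[
\E[f_2(\cN_Q^\alpha)]-\E^{\alpha-\delta}[f_2]\le\Delta:=\E[\psi(V)]-\E[\psi(\Gamma_\alpha)].
\]
Since $x^\alpha e^{-x/2}\le(2\alpha/e)^\alpha\le2^\alpha\Gamma(\alpha+1)$, for every $u\geq0$ we have
\begin{equation}\label{eq:J}
\PP[V>u]-\PP[\Gamma_\alpha>u]\le\int_{u/(1+\gamma)}^u\frac{x^\alpha e^{-x}}{\Gamma(\alpha)}\,\frac{dx}x\le\gamma\,\alpha2^\alpha e^{-u/4}.
\end{equation}

Put $c_*=1/(3C_2)$, $t=c_*R_-$ and $\tau=t/(1+\alpha)$. If $\tau<2/c_*$, the bound $\Delta\le\gamma\alpha2^\alpha$ from Lemma~\ref{l:1d} and \eqref{eq:J} suffices. Otherwise $\delta/(q(1+\alpha)^2)\le\tau/(c_*\log2)\le\tau^2$, and so $\Lambda\le3\log\tau$. The ratio of the densities of $V$ and $\Gamma_\alpha$ at $u$ is
\[
\frac{\Gamma(\alpha)}{\Gamma(\alpha-\delta)}\,(1+\gamma)^{\delta-\alpha}\,u^{-\delta}\,e^{\gamma u/(1+\gamma)} .
\]
Its logarithm is convex in $\log u$. At $u=t$ the ratio is at most $\alpha^\delta t^{-\delta}e^{\gamma t}\le\tau^{-\delta}e^{\delta\Lambda/3}\le1$. Lemma~\ref{l:1d} and \eqref{eq:J} give $\Delta\le\gamma\alpha2^\alpha e^{-t/4}$, which proves \eqref{eq:dec}.\qed

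\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

The idea is to assign each loop to the box in which it makes the most excursions, and to ignore it in all other boxes. A loop with $n$ excursions in one box has $n$ opportunities to visit another box, but it is exponentially unlikely in $n$ to make $n$ excursions there. So each box loses only a small fraction of its loops, whatever they do inside it.

\medskip

Let $A_i=\B(x_i,L)$ and $U_i=\B(x_i,rL)$, and let $n_i(\ell)$ be the count of the loop $\ell$ for $(A_i,U_i)$. Say that $\ell$ \emph{belongs to} $i$ if it visits $A_i$ and, for every $k\ne i$, it either misses $A_k$ or has $n_k(\ell)<n_i(\ell)$. A loop belongs to at most one index. A loop that visits $A_i$ and has $n_i=0$ stays in $U_i$, so it belongs to $i$.

Fix $i$ and $n\geq1$. Consider $\mu$ on the loops with $n_i=n$, and condition on the inner excursions for $(A_i,U_i)$. We claim that the loop fails to belong to $i$ with conditional probability at most $\eta_i$.

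Failure means that $n_k\ge n$ for some $k\ne i$. Put $q_k=(L/\|x_i-x_k\|)^{2(d-2)}$. Then $n_k$ is a sum of $n$ independent variables $\xi$, one for each bridge. By Lemma~\ref{l:T}, each of them satisfies $\E[2^\xi]\le1+Cq_k\le\frac32$. Markov's inequality for $2^{n_k}-1$ bounds the conditional probability of $\{n_k\ge n\}$ by
\begin{equation}\label{eq:lose}
\frac{(1+Cq_k)^n-1}{2^n-1}\le Cq_k\,n\,(3/4)^n .
\end{equation}
Summing over $k$ gives the bound $C\sum_{k\ne i}q_k$.

For the other bound, note that at most $Cn^d$ of the boxes $A_k$ meet $\B(x_i,nsL)$. By \eqref{eq:lose}, together they contribute at most $Cs^{-2(d-2)}n^{d+1}(3/4)^n\le Cs^{2-d}$. To reach any other box, one of the $n$ bridges must leave $\B(x_i,nsL)$. By \eqref{eq:hit}, this has probability at most $Cn(ns)^{2-d}\le Cs^{2-d}$. The claim follows.

Now map each loop to its vector of local times in $A_i$, which is determined by the inner excursions when $n_i\geq1$. By the claim, the image of $\mu$ restricted to the loops that belong to $i$ is at least $1-\eta_i$ times the image of $\mu$ restricted to all loops that visit $A_i$. So the field $\cN_i$ of local times in $A_i$ of the loops of $\cL^\alpha$ that belong to $i$ stochastically dominates $\cN^{(1-\eta_i)\alpha}$ on $A_i$. The fields $\cN_i$ are independent, and $f_i(\cN^\alpha)\le f_i(\cN_i)$. This proves the theorem.\qed

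\begin{remark}\label{rem:eta}
Take $L=1$ and $N=2$, and let $f_i$ be the indicator that $x_i$ is vacant. By \eqref{eq:det},
\[
\E^\alpha[f_i]=g(0,0)^{-\alpha},\qquad \E^\alpha[f_1f_2]=\bigl(g(0,0)^2-g(x_1,x_2)^2\bigr)^{-\alpha}.
\]
So the inequality of Theorem~\ref{thm:exact} forces $\eta_1+\eta_2\ge c\|x_1-x_2\|^{-2(d-2)}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Following \cite{Ch}, we use events that count excursions. We first prove the lower bounds for these events and then show that, for $d\ge5$ and small intensity, the number of excursions can be read off from the range. Let $Y_i$ be the total count for $(A_i,U_i)$.

\begin{proposition}\label{p:counts}
Let $\alpha>0$, $\delta\in(0,1)$ and $s\ge s_0(d,\alpha)$, and let $(a,b)$ be admissible. There is $k\ge1$ such that \eqref{eq:lowinc} holds with $E_i=\{Y_i\ge k\}$. If $\delta\le\alpha/2$, there is $k\ge1$ such that \eqref{eq:lowdec} holds with $E_1=\{Y_1=0\}$ and $E_2=\{Y_2<k\}$. The constants depend only on $d$ and $\alpha$.
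\end{proposition}

\begin{proposition}\label{p:range}
For $d\ge5$ there is $\alpha_0>0$ with the following property. For every $\varepsilon>0$ and all large $L$, there are an admissible pair $(a,b)$ and an increasing function $F$ of the range in $\B(0,L)$ such that the total count $Y$ for $(\B(0,a),\B(0,b))$ satisfies $\PP^\alpha[F\ne2Y]\le\varepsilon$ for all $\alpha\le\alpha_0$.
\end{proposition}

These propositions imply the theorem. For $L=1$ take $a=b=0$; then $Y_i=\cN^\alpha(x_i)$. For the statement about the range, take $(a,b)$ from Proposition~\ref{p:range} and replace $Y_i$ by the translate of $F/2$ to $x_i$. This changes each side of \eqref{eq:lowinc} and \eqref{eq:lowdec} by at most $2\varepsilon$. The gain $cq\exp(-CR_\pm)$ does not depend on $L$, so we may take $\varepsilon$ to be one eighth of it.\qed

\subsection{Proof of Proposition~\ref{p:counts}}\label{sec:counts}

In this subsection constants may depend on $\alpha$. Let $Y^0$ be the contribution to $Y_2$ of the loops that avoid $A_1$. For an integer $k\ge1$, put
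\[
p(\alpha')=\PP^{\alpha'}[Y_2\ge k]=\PP^{\alpha'}[Y_1\ge k],\qquad p_0=\PP^\alpha[Y^0\ge k]\le p(\alpha).
\]
For $\alpha'\in[\alpha/2,2\alpha+2]$, define
\[
G_{\alpha'}(\zeta)=\exp\Bigl(\alpha'\sum_{n\ge1}\tfrac1n\tr(T_0^n)\,\zeta^n\Bigr),
\]
and define $\overline G_{\alpha'}$ in the same way with $T$. Under $\PP^{\alpha'}$, the generating functions of $Y^0$ and $Y_2$ are $G_{\alpha'}/G_{\alpha'}(1)$ and $\overline G_{\alpha'}/\overline G_{\alpha'}(1)$. Write $[\zeta^n]$ for the coefficient of $\zeta^n$ and $\preceq$ for coefficientwise inequality. By \eqref{eq:T},
\begin{gather}
(1-\lambda\zeta)^{-c}\preceq G_{\alpha'}(\zeta)\preceq(1-\lambda\zeta)^{-C},\label{eq:G1}\\
G_{\alpha'}((1+cq)\zeta)\preceq\overline G_{\alpha'}(\zeta)\preceq G_{\alpha'}((1+Cq)\zeta),\label{eq:G2}
\end{gather}
and $G_{\alpha'}(1)\le\overline G_{\alpha'}(1)\le e^{Cq}G_{\alpha'}(1)\le C$.

\smallskip\noindent\emph{Step 1: the effect of sprinkling.}
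Let $S(\alpha',\zeta)=\sum_{n\ge k}\zeta^n\,[\zeta^n]G_{\alpha'}$, so that $p_0=S(\alpha,1)/G_\alpha(1)$. The coefficients of $(1-\zeta)^{-c}$ and $(1-\zeta)^{-C}$ lie between two powers of $n+1$, up to constants. So \eqref{eq:G1} gives
\begin{equation}\label{eq:crude}
\bigl|\log S(\alpha',\zeta)-k\log(\lambda\zeta)\bigr|\le C\log(k+1),\qquad 1\le\zeta\le\kappa^{-1/2}.
\end{equation}
In particular $p_0\ge e^{-Ck}$.

Now $S$ is a power series in $(\alpha',\zeta)$ with nonnegative coefficients, so $\log S$ is convex in $\log\alpha'$ and in $\log\zeta$. We compare slopes with those on the intervals $\alpha'\in[\alpha+1,2\alpha+2]$ and $\zeta\in[1,\kappa^{-1/2}]$, which are bounded using \eqref{eq:crude}. For $\alpha/2\le\alpha'\le\alpha''\le\alpha+1$ we get
\[
\frac{S(\alpha'',1)}{S(\alpha',1)}\le(k+1)^{C(\alpha''-\alpha')},\qquad
\frac{S(\alpha',1+Cq)}{S(\alpha',1)}\le e^{C'qk}.
\]
By \eqref{eq:G2}, $p(\alpha+\delta)\le S(\alpha+\delta,1+Cq)/G_\alpha(1)$, and for $\delta\le\alpha/2$ also $p(\alpha-\delta)\ge(1+cq)^kS(\alpha-\delta,1)/\overline G_\alpha(1)$. Hence
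\begin{align}
p(\alpha+\delta)&\le p_0\exp\bigl(Cqk+C\delta\log(k+1)\bigr),\label{eq:plus}\\
p(\alpha-\delta)&\ge p_0\exp\bigl(cqk-Cq-C\delta\log(k+1)\bigr),\qquad\delta\le\alpha/2.\label{eq:minus}
\end{align}

\smallskip\noindent\emph{Step 2: the effect of the other box.}
Let $G=G_\alpha$ and $W=\sum_{n\ge1}\lambda^n\zeta^n$. Then $\zeta W'=W+W^2$, and $\zeta G'\preceq CWG$ by \eqref{eq:T}. Therefore
\[
\zeta(W^iG)'\preceq iW^iG+(i+C)W^{i+1}G,\qquad i\ge0 .
\]
Comparing coefficients gives $(n-i)[\zeta^n]W^iG\le C(i+1)[\zeta^n]W^{i+1}G$. By induction,
\begin{equation}\label{eq:WG}
[\zeta^n]W^iG\ge c^i\binom ni[\zeta^n]G,\qquad 0\le i\le n .
\end{equation}

Condition on the inner excursions for $(A_1,U_1)$, and suppose $Y_1\ge k$. Then $Y_2\ge Y^0+\xi_1+\dots+\xi_k$, where the terms are independent and the $\xi_j$ come from $k$ of the bridges. By \eqref{eq:xi}, the generating function of each $\xi_j$ is coefficientwise at least $1-Cq+cqW$. Expanding the $k$th power and using \eqref{eq:WG} for $n\ge k$, we obtain
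\[
\PP^\alpha[Y_2\ge k\,|\,Y_1\ge k]\ge p_0\,(1-Cq)^k\sum_{i=0}^k\binom ki^2(cq)^i .
\]
Put $x=k\sqrt{cq}$. The first two terms of the sum add up to $1+x^2$. If $x\ge e$, the term $i=\lfloor x/e\rfloor$ is at least $(x/i)^{2i}\ge e^{2i}$. Thus
\begin{equation}\label{eq:gain}
\PP^\alpha[Y_1\ge k,\ Y_2\ge k]\ge p_0^2\exp(c\Theta-Cqk),\qquad\Theta=\min\{qk^2,\sqrt q\,k\}.
\end{equation}

\smallskip\noindent\emph{Step 3: the choice of $k$.}
Take $k=\lceil C_3(1+R_\pm)\rceil$ with a large constant $C_3$, and let $s_0$ be so large that $q\le C_3^{-2}$. Since $R_\pm\le C(2+\delta/q)^2$ and $\Lambda\ge c\log(2+\delta/q)$, we have $\log(k+1)\le C\Lambda\log C_3$, with $C$ independent of $C_3$.

With $R_+$, we have $\sqrt q\,k\ge cC_3\max\{\sqrt{\delta\Lambda},\delta\Lambda\}$. So $\Theta\ge cC_3\delta\Lambda$, and also $\Theta\ge C_3qk$. For large $C_3$, \eqref{eq:gain} and \eqref{eq:plus} give
\[
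\PP^\alpha[Y_1\ge k,\ Y_2\ge k]\ge e^q\,p(\alpha+\delta)^2\ge p(\alpha+\delta)^2+qe^{-Ck}.
\]
This is \eqref{eq:lowinc}.

With $R_-$, we have $qk\ge C_3(q+\delta\Lambda)$. For large $C_3$, \eqref{eq:minus} gives $p(\alpha-\delta)\ge(1+q)p_0$. The event $E_1=\{Y_1=0\}$ has probability $1/\overline G_\alpha(1)\ge c$. It is independent of $Y^0$, and $Y_2=Y^0$ on it. Therefore
\[
\PP^\alpha[E_1\cap E_2]-\PP^\alpha[E_1]\,\PP^{\alpha-\delta}[E_2]=\PP^\alpha[E_1]\bigl(p(\alpha-\delta)-p_0\bigr)\ge cq\,e^{-Ck}.
\]
This is \eqref{eq:lowdec}.\qed

\subsection{Proof of Proposition~\ref{p:range}}

The idea of recovering excursions from crossings of an annulus is from \cite[Remark~6.2]{AS}, and the first moment bound on chains of loops is in the spirit of \cite[Section~5]{CS}. We count well separated crossings instead of disjoint ones, which avoids any analysis of cut points.

\smallskip\noindent\emph{Step 1: the function $F$.}
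Fix an integer $N\ge2/\varepsilon$. Put $w=\lfloor L/(24rN)\rfloor$ and
\[
a_j=\lfloor L/(6r)\rfloor+jw,\qquad b_j=\lfloor L/2\rfloor-jw,\qquad 0\le j\le2N .
\]
For large $L$ these pairs are admissible. The total count $Y^{(j)}$ for $(\B(0,a_j),\B(0,b_j))$ is increasing in $j$. Its mean is proportional to $\alpha$, and at most $\alpha$ by \eqref{eq:theta}. So there is $j\le2N-2$ such that
\[
\PP^\alpha[Y^{(j+2)}\ne Y^{(j)}]\le1/N\le\varepsilon/2\qquad\text{for all }\alpha\le1 .
\]
Take $(a,b)=(a_j,b_j)$, and put $\rho_1=L^{0.9}$, $\rho_2=L^{0.91}$ and $\rho_3=L^{0.99}$. Consider nearest neighbor paths from $\B(0,a_{j+1})$ to $\B(0,b_{j+1})^c$ that are contained in the range and in $\B(0,L)$. Let $F$ be the largest number of such paths at mutual distances greater than $\rho_3$. This is an increasing function of the range. It suffices to show that, with probability tending to one uniformly in $\alpha\le\alpha_0$,
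\begin{equation}\label{eq:sandwich}
2Y^{(j)}\le F\le2Y^{(j+2)} .
\end{equation}

\smallskip\noindent\emph{Step 2: a likely event.}
Say that there is a \emph{double passage at scales $(u,v)$} if, for some $z\in\B(0,L)$, the total count for $(\B(z,u),\B(z,v))$ is at least two. Call a loop \emph{big} if its diameter is at least $\rho_1$. A \emph{chain} is a sequence of distinct points of $\cL^\alpha$ in which consecutive loops are at distance at most one. Consider the following properties.
\begin{itemize}
\item[(a)] There is no double passage at scales $(2\rho_2,\rho_3/2)$.
\item[(b)] There is no double passage at scales $(\rho_3,w/2)$.
\item[(c)] Every chain whose first loop meets $\B(0,L)$ has fewer than $L^{0.005}$ loops.
\item[(d)] There is no chain of two or more loops that begins and ends with a big loop, and whose first loop has a vertex in $\B(0,L)$ within distance one of the second.
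\end{itemize}

Let $\alpha\le1$ and $1\le u\le\min\{cv,L\}$. A double passage at $z$ gives total count at least two for $(\B(z',2u),\B(z',v/2))$, where $z'$ is a nearby point of a grid of mesh $\lfloor u\rfloor$. By \eqref{eq:theta}, a double passage therefore has probability at most $C(L/u)^d(u/v)^{2(d-2)}$. So (a) fails with probability at most $CL^{0.32-0.07d}$, and (b) with probability at most $C(N)L^{0.01(4-d)}$.

By the formulas in Remark~\ref{rem:eta}, $\mu[0,y\in\ell]=-\log(1-g(0,y)^2/g(0,0)^2)$ for $y\ne0$. So $\Sigma=\sum_{y\in\Z^d}\mu[0,y\in\ell]$ is finite when $d\ge5$. Choose $\alpha_0\le1$ with $3^d\alpha_0\Sigma\le\frac12$, and let $\alpha\le\alpha_0$. We apply the Mecke formula and sum over the pairs of vertices that link consecutive loops. The expected number of chains of $n$ loops whose first loop contains a given vertex is then at most $2^{-n}$. So (c) fails with probability at most $CL^d2^{-L^{0.005}}$. By \eqref{eq:theta}, $\mu[0\in\ell,\ \ell\text{ is big}]\le C\rho_1^{2-d}$. So the expected number of chains violating (d) is at most
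\[
CL^d\rho_1^{2(2-d)}\sum_{n\ge2}2^{-(n-2)}\le CL^{3.6-0.8d}.
\]
For $d\ge5$ all four bounds tend to zero. From now on assume (a)--(d).

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:sandwich}.}
An \emph{$i$-crossing} is an arc of a loop that has one endpoint in $\B(0,a_i)$, the other outside $\B(0,b_i)$, and all other vertices in $\B(0,b_i)\setminus\B(0,a_i)$. There are exactly $2Y^{(i)}$ of them, and their time intervals have disjoint interiors.

Every $j$-crossing contains a $(j+1)$-crossing; choose one in each. Suppose that a vertex $z$ of one chosen path is within distance $\rho_3$ of another chosen path. Then the two corresponding $j$-crossings both visit $\B(z,\rho_3)$, and both begin and end outside $\B(z,w/2)$. This contradicts (b). Hence $F\ge2Y^{(j)}$.

Conversely, let $\omega$ be a path as in the definition of $F$. Any two loops that meet a subpath of $\omega$ are joined by a chain in which consecutive loops contain equal or adjacent vertices of that subpath. By (d), at most one big loop meets $\omega$. By (c), a subpath that meets no big loop has diameter at most $L^{0.005}(\rho_1+1)\le\rho_2$. So exactly one big loop $\ell$ meets $\omega$. Let $z_1,\dots,z_n$ be the successive vertices of $\omega$ that lie on $\ell$. Then $\|z_{i+1}-z_i\|\le2\rho_2$. Since $2\rho_2<w$, we also have $z_1\in\B(0,a_{j+2})$ and $z_n\notin\B(0,b_{j+2})$.

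Choose a visit of $\ell$ to each $z_i$. By (a), one of the two arcs of $\ell$ between the chosen visits to $z_i$ and $z_{i+1}$ stays in $\B(z_i,\rho_3/2)$. The union of these arcs is a connected part of the time circle of $\ell$ that visits $z_1$ and $z_n$. It therefore contains a $(j+2)$-crossing, and this crossing lies entirely within distance $\rho_3/2$ of $\omega$. Two paths at distance greater than $\rho_3$ cannot yield the same crossing. Hence $F\le2Y^{(j+2)}$.\qed

\end{document}
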